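\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[totalheight=22 true cm, totalwidth=14 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\cO{{\mathcal O}}
\def\sF{{\mathscr F}}
\def\sL{{\mathscr L}}
\def\bBorn{\mathbf{Born}}
\def\bLoc{\mathbf{Loc}}

\title{Theorems A and B for products of dagger disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Bambozzi's \emph{Theorems A and B for dagger quasi-Stein
spaces} asserts Theorem B for all finite products of open disks, affine lines
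and closed dagger disks. It cannot be reproved, because it is false, as
Bambozzi and Lazda showed over non-Archimedean fields. We give a shorter
disproof, by one explicit cocycle, which also works over Archimedean fields.
We then prove the sharp statement: such a product satisfies Theorem A, or
Theorem B, if and only if all of its factors or none of them are closed disks.
Beyond the affinoid case, the proofs use only estimates on power series, even
for the locally convex and bornological versions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a complex Stein space every coherent sheaf is generated by its global
sections and has no higher cohomology. These are Cartan's Theorems A and B
(see \cite{GR}). Kiehl \cite{KI} proved them for rigid quasi-Stein spaces, and
Grosse-Kl\"onne \cite{GK} treated affinoid and Stein dagger spaces. The
simplest dagger quasi-Stein spaces outside these two classes are the half-open
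annuli and the products of a closed disk with an open one.

Theorem 4.21 of \cite{B}, the main theorem of that paper, states that every
finite product of open polydisks, affine lines and closed dagger polydisks
satisfies Theorem B. The base field may be Archimedean or not, and the sheaves
may take values in locally convex or in bornological spaces.
\emph{This statement is false, so there is no proof of it at full strength.}
In the erratum \cite{BL}, Bambozzi and Lazda show that $H^1(X,\cO_X)\neq 0$
when $X$ is the product of the open and the closed unit disk over a
non-Archimedean field.

In this work we simplify the disproof, and we prove the theorem for all the
products for which it is true. Call a product \emph{mixed} if it has both a
closed factor and a factor which is an open disk or a line. We obtain the
following results over every complete non-trivially valued field.
\begin{itemize}
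\item On a mixed product, an explicit sequence of geometric series gives a
non-zero class in $H^1(X,\cO_X)$ (Proposition \ref{prop:cocycle}).
\item On a mixed product Theorem A fails too, since there is a line bundle
with no non-zero global section. Moreover $H^1(X,\sF)\ne0$ for every coherent
sheaf $\sF$ which is not torsion (Propositions \ref{prop:A} and
\ref{prop:all}).
\item Every other product satisfies Theorem A and both strong forms of
Theorem B (Theorem \ref{thm:main}).
\end{itemize}

The closest earlier work is \cite{BL}. There, a Baire category argument taken
from \cite[3.2.6]{Wen} gives a necessary condition for the vanishing of
$\varprojlim^1$, and a series supported on a steep ray of exponents violates
it \cite[Lemma 4]{BL}. The use of steep rays is thus due to Bambozzi and
Lazda. We use a different ray at each step of the exhaustion, which produces
the cocycle directly and removes both the criterion and Baire's theorem. Over
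$\C$, this non-vanishing is akin to that of $\mathrm{Ext}^1$ between power
series spaces studied by Vogt \cite{Vogt}. The results in the second item are
not in \cite{BL}, and we know no other reference for them.

For ordinary cohomology the third item is classical, and our proof is the
Mittag-Leffler approximation of Cartan and Kiehl. We apply it to rows of power
series instead of sections, and the two strong forms can then be read off from
the formula for the solution. The webs, nuclear spaces, completed tensor
products and open mapping theorems of \cite{B} are not needed. No result of
\cite{B} or \cite{BL} is used in our proofs.

Section \ref{sec:notation} fixes the notation and recalls the affinoid case.
Section \ref{sec:lim} expresses cohomology through a single map $\Delta$.
Section \ref{sec:AB} contains the counterexamples and the corrected theorem.
In the last section we locate the faulty steps of \cite{B}, comment on the
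conditional theorem of \cite{BL}, and treat half-open annuli.

\section{Notation and terminology}\label{sec:notation}

The following conventions hold throughout.
\begin{itemize}
\item $k$ is a field, complete for a non-trivial absolute value, Archimedean
or not.
\item For polyradii, $\sigma>\rho$ means strict inequality in each component.
\item $\bLoc_k$ and $\bBorn_k$ are the categories of locally convex spaces and
of bornological spaces of convex type. A strict epimorphism in $\bLoc_k$ is a
continuous open linear surjection. In $\bBorn_k$ it is a bounded linear map
such that each bounded set of the target lies in the image of a bounded set.
\item Restriction maps are omitted from formulas.
\item Statements of \cite{B} are numbered as in its arXiv version.
\end{itemize}

\paragraph{\textbf{Power series}}
Let $T(\sigma)$ be the Banach algebra of the series $g=\sum g_\nu z^\nu$ with
$\|g\|_\sigma=\sum|g_\nu|\sigma^\nu<\infty$. The algebra of the closed dagger
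polydisk of polyradius $\rho$ is
\[ W(\rho)=\bigcup_{\sigma>\rho}T(\sigma). \]
A subset of $W(\rho)$ is bounded if it is a bounded subset of some
$T(\sigma)$ with $\sigma>\rho$. The topology is the finest locally convex one
for which these sets are bounded, and polynomials are dense in it. For
non-Archimedean $k$ one usually takes the norms $\max|g_\nu|\sigma^\nu$. They
give the same algebra and the same bounded sets, since the sum norm at
$\sigma$ is at most a constant times the maximum norm at any $\sigma'>\sigma$.

A \emph{monomial} is a series $\mu=cz^\nu$ with $c\in k^\times$, and we write
$[\mu]g=g_\nu/c$. If $t$ is a non-constant monomial and $g\in T(\sigma)$, the
definition of the norm gives
\begin{equation}\label{eq:sum}
\sum_{l\ge0}\bigl|[\mu t^l]g\bigr|\,\|t\|_\sigma^l
\le \frac{\|g\|_\sigma}{\|\mu\|_\sigma}.
\end{equation}
In particular,
\begin{equation}\label{eq:zero}
g\in T(\sigma)\ \text{ and }\ \|t\|_\sigma\ge1
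\quad\Longrightarrow\quad \lim_{l\to\infty}[\mu t^l]g=0.
\end{equation}

The norm of a row with entries in a Banach algebra is the sum of the norms of
its entries. The norm of a matrix is the largest norm of a row. These norms
are submultiplicative.

\paragraph{\textbf{Analytic geometry}}
The spaces of \cite[Theorem 4.21]{B} are the following.

\begin{defn}
A \emph{product of disks} is a dagger space
\[ X=\{|x_1|\le r_1,\dots,|x_a|\le r_a,\ |y_1|<R_1,\dots,|y_b|<R_b\} \]
with $0<r_i<\infty$ and $0<R_j\le\infty$. It is \emph{mixed} if $a\ge1$ and
$b\ge1$.
\end{defn}

We exhaust $X$ by closed dagger polydisks $U_0\subset U_1\subset\cdots$ of
polyradii
\[ \rho_n=(r_1,\dots,r_a,s_{n,1},\dots,s_{n,b}), \]
where $s_{n,j}$ increases strictly to $R_j$ and $0<s_{n,j}\le n+1$. We put
$A_n=\cO_X(U_n)=W(\rho_n)$ and $\|\cdot\|_n=\|\cdot\|_{\rho_n}$. The $A_n$
form a decreasing chain of subrings of $k[[x_1,\dots,y_b]]$.

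Like \cite{B}, we take the affinoid case as known.

\begin{thm}\label{thm:affinoid}
Let $U$ be a closed dagger polydisk or annulus, and let $\sF$ be a coherent
sheaf on $U$. Then $\sF(U)$ is a finitely presented $\cO(U)$-module which
generates $\sF$, and $H^i(U,\sF)=0$ for $i>0$. For a smaller closed polydisk
or annulus $V\subset U$ one has $\sF(V)=\sF(U)\otimes_{\cO(U)}\cO(V)$.
\end{thm}
\begin{proof}
See \cite[Theorem 2.16 and Proposition 3.1]{GK}, and \cite[\S6.1]{Bam} for
general $k$ and general radii. Over $\C$ this is Cartan's theory for a compact
polydisk or annulus.
\end{proof}

For a coherent sheaf $\sF$ on $X$ we put $M_n=\sF(U_n)$. This module carries
the quotient topology and bornology given by a surjection $A_n^m\to M_n$.
Multiplication by a matrix over $A_n$ is bounded and continuous. Hence these
structures do not depend on the surjection, and the restrictions
$M_{n+1}\to M_n$ are bounded and continuous. We call $\sF$ \emph{non-torsion}
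if $M_0$ is not a torsion $A_0$-module.

\section{Cohomology and the projective limit functor}\label{sec:lim}

\subsection{Reduction to a complex with two terms}

The covering $\{U_n\}$ is stable under finite intersections, and it is acyclic
by Theorem \ref{thm:affinoid}. So $H^*(X,\sF)$ is computed by the \v{C}ech
complex
\[ C^p=\prod_{i_0<\dots<i_p}M_{i_0}. \]
In \cite{B} the cohomology with values in $\bLoc_k$ or $\bBorn_k$ is computed
by the same complex, with the product topology or bornology. We take this as
the definition.

\begin{defn}
The space $X$ satisfies \emph{Theorem A} if every coherent sheaf is generated
by its global sections. It satisfies \emph{Theorem B} if
$0\to\sF(X)\to C^\bullet$ is exact for every coherent $\sF$. It satisfies
\emph{Theorem B in $\bLoc_k$} (resp.\ \emph{in $\bBorn_k$}) if this sequence
is always strictly exact in that category.
\end{defn}

The next lemma is standard.

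\begin{lemma}\label{lem:delta}
In both $\bLoc_k$ and $\bBorn_k$, the complex $C^\bullet$ is homotopy
equivalent to
\[ \Delta:\prod_{n\in\N}M_n\longrightarrow\prod_{n\in\N}M_n,\qquad
(g_n)_n\longmapsto(g_n-g_{n+1})_n, \]
placed in degrees $0$ and $1$.
\end{lemma}
\begin{proof}
Let $K$ be the simplicial complex of all finite subsets of $\N$, and let
$L\subset K$ be the path with edges $\{n,n+1\}$. Up to sign, our two complexes
are the cochains on $K$ and on $L$, a simplex with least vertex $n$ having
coefficients in $M_n$. For each $n$, the parts of $K$ and $L$ spanned by the
vertices $\ge n$ are contractible. By the acyclic carrier theorem,
$L\subset K$ is a chain homotopy equivalence whose inverse and homotopies
preserve these parts. On cochains, each component of these maps is a finite
sum of restrictions with integer coefficients. So they are continuous and
bounded.
\end{proof}

Thus $H^1(X,\sF)=\operatorname{coker}\Delta$, and $H^i(X,\sF)=0$ for $i\ge2$.
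Theorem B says that $\Delta$ is always surjective. Its two strong forms say
that $\Delta$ is always a strict epimorphism. We will often use that
$\Delta g=f$ implies
\begin{equation}\label{eq:tel}
f_j+\dots+f_n=g_j-g_{n+1}\quad\text{in }M_j\qquad(j\le n).
\end{equation}

\subsection{A criterion for non-vanishing}

The following lemma is a weak form of \cite[Proposition 3]{BL}, with a
diagonal argument in place of Baire's theorem. It is needed only for
Proposition \ref{prop:all}.

\begin{lemma}\label{lem:diag}
Let $N_n$ be the image of $M_n$ in $M_0$, and let $M_0=\bigcup_n E_n$ for some
subgroups $E_n$. If $N_n\not\subset N_{n+1}+E_n$ for every $n$, then $\Delta$
is not surjective.
\end{lemma}
\begin{proof}
The group $N_n$ meets at least two cosets of $N_{n+1}+E_n$. So we can choose
$f_n\in M_n$ inductively with $f_0+\dots+f_n\notin N_{n+1}+E_n$. If
$\Delta g=f$, then $g_0\in E_n$ for some $n$, and this contradicts
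\eqref{eq:tel}.
\end{proof}

\section{Theorems A and B for products of disks}\label{sec:AB}

\subsection{An explicit counterexample to Theorem B}

In this subsection and the next one $X$ is mixed, and $x=x_1$, $y=y_1$.

\begin{lemma}\label{lem:mono}
For $0\le n\le i$ there are monomials $t_{n,i}=c_{n,i}(x^iy)^{d_n}$, with
$d_n\ge1$, such that
\[ \|t_{n,i}\|_n<1<\|t_{n,i}\|_{n+1}. \]
For each $\sigma>\rho_0$ one has $\|t_{n,i}\|_\sigma\to\infty$ as
$i\to\infty$, uniformly in $n\le i$.
\end{lemma}
\begin{proof}
Fix $\varpi\in k$ with $|\varpi|>1$, and take $d_n$ with
$(\|y\|_{n+1}/\|y\|_n)^{d_n}>|\varpi|$. Since $\|x\|_n=\|x\|_{n+1}=r_1$, some
integral power of $\varpi$ serves as $c_{n,i}$. Since $\|y\|_{n+1}\le i+2$,
\[ \|t_{n,i}\|_\sigma>\frac{\|t_{n,i}\|_\sigma}{\|t_{n,i}\|_{n+1}}
\ge\left(\Bigl(\frac{\|x\|_\sigma}{r_1}\Bigr)^{i}\,
\frac{\|y\|_\sigma}{i+2}\right)^{d_n}. \]
The expression in the outer parentheses tends to infinity, because
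$\|x\|_\sigma>r_1$.
\end{proof}

We write $t_n=t_{n,n}$. The inequality $\|t_{n,i}\|_n<1$ persists at a
slightly larger polyradius, so the geometric series in $t_{n,i}$ belongs to
$A_n$.

\begin{prop}\label{prop:cocycle}
The sequence $f_n=(1-t_n)^{-1}\in A_n$ is not in the image of $\Delta$. Hence
$H^1(X,\cO_X)\ne0$.
\end{prop}
\begin{proof}
Suppose that $\Delta g=f$. Choose $\sigma>\rho_0$ with $g_0\in T(\sigma)$, and
then $n$ with $\|t_n\|_\sigma\ge1$. For $l\ge1$, apply $[t_n^l]$ to
\[ f_0+\dots+f_n=g_0-g_{n+1}. \]
The left side gives $1$, because in each non-constant term of $f_m$ the ratio
of the exponents of $x$ and $y$ is $m$. The right side tends to $0$ as
$l\to\infty$, by \eqref{eq:zero} applied to $g_0\in T(\sigma)$ and to
$g_{n+1}\in T(\rho_{n+1})$. This is a contradiction.
\end{proof}

This disproves Theorem 4.21 and Corollary 4.22 of \cite{B}, in all their
versions and over every base field.

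\subsection{Other coherent sheaves on mixed products}

\begin{lemma}\label{lem:div}
Let $\sigma>\rho_0$ and $0\ne h\in T(\sigma)$. For all large $i$ and all
$n\le i$,
\[ h(1-t_{n,i})^{-1}\notin A_{n+1}+T(\sigma). \]
\end{lemma}
\begin{proof}
Let $\mu$ be a non-zero term of $h$ of least total degree, so that
$[\mu]h=1$. Put $t=t_{n,i}$. For large $i$ we have
$\|t\|_\sigma\ge2\|h\|_\sigma/\|\mu\|_\sigma\ge2$, and then \eqref{eq:sum}
gives $\sum_{j\ge1}|[\mu t^j]h|\le\frac12$. By the minimality of $\mu$,
\[ [\mu t^l]\bigl(h(1-t)^{-1}\bigr)=1+\sum_{j=1}^l[\mu t^j]h, \]
which has absolute value at least $\frac12$ for all $l$. For an element of
$A_{n+1}+T(\sigma)$ these coefficients tend to $0$, by \eqref{eq:zero}.
\end{proof}

\begin{prop}\label{prop:A}
There is a line bundle $\sL$ on $X$ with $\sL(X)=0$. Hence $X$ does not
satisfy Theorem A.
\end{prop}
\begin{proof}
Since $1-t_n$ is a unit of $A_n$, we can glue the free sheaves
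$\cO_{U_n}\varepsilon_n$ by setting $\varepsilon_{n+1}=(1-t_n)\varepsilon_n$
on $U_n$. A global section of the resulting line bundle $\sL$ is a sequence
$h_n\in A_n$ with $h_n=(1-t_n)h_{n+1}$. For such a sequence and every $n$,
\[ h_0(1-t_n)^{-1}=(1-t_0)\cdots(1-t_{n-1})\,h_{n+1}\in A_{n+1}. \]
Lemma \ref{lem:div}, with $i=n$ large, forces $h_0=0$. Then all the $h_n$
vanish.
\end{proof}

\begin{rmk}
The sheaf $\sL$ is the ideal of the union of the hypersurfaces $t_n=1$. This
union is locally finite in $X$, but every polydisk of polyradius
$\sigma>\rho_0$ meets almost all of the hypersurfaces. Proposition
\ref{prop:cocycle} says that the Cousin problem with principal parts
$(1-t_n)^{-1}$ along them has no solution.
\end{rmk}

\begin{prop}\label{prop:all}
If $\sF$ is a non-torsion coherent sheaf on $X$, then $H^1(X,\sF)\ne0$.
\end{prop}
\begin{proof}
Fix a finite generating set $G$ of $M_0$, and polyradii $\sigma_n>\rho_0$
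tending to $\rho_0$. Let $E_n$ be the $T(\sigma_n)$-span of $G$, so that
$M_0=\bigcup_nE_n$. We check the hypothesis of Lemma \ref{lem:diag} for a
fixed $n$.

The finite module $M_{n+1}$ over the domain $A_{n+1}$ is not torsion, since it
generates $M_0$. Clearing the denominators of a non-zero linear form over the
fraction field, we get an $A_{n+1}$-linear map $\lambda:M_{n+1}\to A_{n+1}$
and $u\in M_{n+1}$ with $h=\lambda(u)\ne0$. By Theorem \ref{thm:affinoid},
$\lambda$ extends to an $A_0$-linear map $M_0\to A_0$. Choose
$\rho_0<\sigma<\sigma_n$ such that $T(\sigma)$ contains $h$ and $\lambda(G)$.
Then
\[ \lambda(N_{n+1}+E_n)\subset A_{n+1}+T(\sigma). \]
But $\lambda$ sends $(1-t_{n,i})^{-1}u\in N_n$ to $h(1-t_{n,i})^{-1}$. For
large $i$ this lies outside $A_{n+1}+T(\sigma)$, by Lemma \ref{lem:div}.
\end{proof}

\subsection{The products which satisfy Theorems A and B}

\begin{prop}\label{prop:stein}
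If $a=0$, then $X$ satisfies Theorem A, and Theorem B in both $\bLoc_k$ and
$\bBorn_k$.
\end{prop}
\begin{proof}
Let $\sF$ be coherent, and let $e_n$ be a finite column of generators of
$M_{n+1}$. By Theorem \ref{thm:affinoid} it generates $M_j$ for all
$j\le n+1$. Put $T_n=T(\rho_n)$. We use only the following three facts.
\begin{enumerate}
\item[(i)] The inclusion $T_{n+1}\subset T_n$ does not increase norms, and
there is a bounded inclusion $T_{n+1}\subset A_n$.
\item[(ii)] For $n\ge1$ there is a matrix $D_n$ over $A_n\cap T_n$ with
$e_n=D_ne_{n-1}$ in $M_n$.
\item[(iii)] The ring $\cO_X(X)$ is dense in $A_n$. Given $\delta>0$ and a
bounded set $B\subset A_n$, there is a bounded set $B'\subset A_{n+1}$ such
that each $v\in B$ can be written $v=q+h$ with $q\in B'$, $h\in T_n$ and
$\|h\|_n\le\delta$.
\end{enumerate}
Fact (i) holds because $a=0$ gives $\rho_{n+1}>\rho_n$. Fact (ii) holds
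because $A_n\subset T_n$. For (iii), let $B$ be bounded in $T(\sigma)$ with
$\sigma>\rho_n$, and let $q$ be the part of $v$ of degree $\le d$. Then
$\|h\|_n\le\theta^d\|v\|_\sigma$, where $\theta<1$ is the largest ratio of a
component of $\rho_n$ to the same component of $\sigma$. So a single $d$ works
for all of $B$.

\emph{The map $\Delta$ is surjective.} Put
\[ \delta_n=2^{-n-2}\prod_{i=1}^n\max(1,\|D_i\|_i)^{-1}. \]
Given $f\in\prod M_n$, we define $p_n\in M_n$ inductively, starting from
$p_0=0$. Write $f_n+p_n=v_ne_n$ for a row $v_n$ over $A_n$. By (iii), split
$v_n=q_n+h_n$ with $q_n$ over $A_{n+1}$ and $\|h_n\|_n\le\delta_n$, and put
$p_{n+1}=q_ne_n$. Now define
\[ w_j=h_j+\sum_{n>j}h_nD_nD_{n-1}\cdots D_{j+1},\qquad g_j=w_je_j-p_j. \]
The $n$-th term of the sum has norm at most $2^{-n-2}$ over $T_{j+1}$. So the
sum converges there, $w_j$ is a row over $A_j\cap T_j$, and
\begin{equation}\label{eq:w}
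\|w_j-h_j\|_{j+1}\le\tfrac12,\qquad\|w_j\|_j\le\tfrac12.
\end{equation}
From $w_j=h_j+w_{j+1}D_{j+1}$ and (ii) we get
\[ g_j-g_{j+1}=h_je_j-p_j+p_{j+1}=v_je_j-p_j=f_j. \]

\emph{It is strict in $\bBorn_k$.} Let $f$ range over a bounded set. By
induction on $n$, the definition of the quotient bornology and (iii) allow us
to keep $v_n$, $q_n$, $h_n$ and $p_{n+1}$ in bounded sets. By \eqref{eq:w} and
(i), each $w_j$, and hence each $g_j$, stays in a bounded set. This means that
$g$ ranges over a bounded subset of the product.

\emph{Theorem A holds.} Fix $N\ge1$. Let $f_N$ be an entry of $e_N$ and let
$f_n=0$ for $n\ne N$. We may take $v_n=q_n=0$ for $n<N$, so that $p_N=0$. The
$g_n$ with $n>N$ glue to a global section, whose restriction to $U_N$ is
$g_N-f_N=w_Ne_N-f_N$. Doing this for each entry gives a column of global
sections equal to $(Q-1)e_N$ on $U_N$, where $Q$ is a square matrix with
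$\|Q\|_N\le\frac12$ by \eqref{eq:w}. The matrix $Q-1$ is invertible over
$T_N\subset A_{N-1}$, so these sections generate $M_{N-1}$. As $N$ is
arbitrary, Theorem A follows. Since $\cO_X(X)$ is dense in $A_n$, it also
follows that $\sF(X)$ has dense image in every $M_n$.

\emph{The map $\Delta$ is strict in $\bLoc_k$.} Let $V$ be a basic
neighborhood of $0$ in $\prod M_n$, which constrains only the components of
index $\le N$. By \eqref{eq:tel}, the components $g_0,\dots,g_N$ of any $g$
are continuous linear functions of $f_0,\dots,f_{N-1}$ and $g_N$, where
$f=\Delta g$. So there are neighborhoods $V_n$ of $0$ in $M_n$ such that
$g\in V$ whenever $g_N\in V_N$ and $f_n\in V_n$ for all $n<N$. Take any $f$
with $f_n\in V_n$ for $n<N$, and solve $\Delta g=f$. By density, we can
subtract a global section from $g$ to obtain $g_N\in V_N$. Hence
$f\in\Delta(V)$, and $\Delta$ is open.
\end{proof}

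We can now state the correct form of \cite[Theorem 4.21]{B}.

\begin{thm}\label{thm:main}
Let $X$ be a finite product of open polydisks, affine lines and closed dagger
polydisks over $k$. Then $H^i(X,\sF)=0$ for all coherent $\sF$ and all
$i\ge2$. Moreover, the following are equivalent:
\begin{enumerate}
\item $X$ is not mixed;
\item $X$ satisfies Theorem B in $\bLoc_k$;
\item $X$ satisfies Theorem B in $\bBorn_k$;
\item $X$ satisfies Theorem B;
\item $H^1(X,\cO_X)=0$;
\item $H^1(X,\sF)=0$ for some non-torsion coherent sheaf $\sF$;
\item $X$ satisfies Theorem A.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion follows from Lemma \ref{lem:delta}. Assume (1). If $a=0$,
Proposition \ref{prop:stein} gives (2), (3) and (7). If $b=0$, then $X=U_n$
for all $n$ and (7) is part of Theorem \ref{thm:affinoid}. In this case
$g_n=-(f_0+\dots+f_{n-1})$ defines a continuous and bounded section of
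$\Delta$, which gives (2) and (3).

Each of (2) and (3) implies (4), and clearly
(4)$\Rightarrow$(5)$\Rightarrow$(6). Finally, (6) implies (1) by Proposition
\ref{prop:all}, and (7) implies (1) by Proposition \ref{prop:A}.
\end{proof}

\begin{cor}
Let $Y$ be a closed subspace of a product of disks which is not mixed,
exhausted by the $Y\cap U_n$. Then $Y$ satisfies Theorem A, and Theorem B in
both $\bLoc_k$ and $\bBorn_k$.
\end{cor}
\begin{proof}
The direct image of a coherent sheaf $\sF$ on $Y$ is coherent, and its module
of sections on $U_n$ is $\sF(Y\cap U_n)$. The topology and the bornology of
this module are unchanged, since $\cO_Y(Y\cap U_n)$ is a quotient of $A_n$.
So Theorem \ref{thm:main} applies.
\end{proof}

\section{Conclusions}

Two steps of the argument in \cite{B} fail. The first, identified in
\cite{BL}, is Lemma 4.18 there. Its proof assumes that the completed tensor
product with a nuclear space preserves strict epimorphisms in $\bLoc_k$. The
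second occurs in the proof of Theorem 4.21, where $\sF(U_n)$ is replaced by
the closure of the image of $\sF(X)$, and the new projective system is said to
be equivalent to the old one. For the line bundle of Proposition \ref{prop:A}
the new system is zero, while the old one has non-zero $\varprojlim^1$ by
Proposition \ref{prop:all}.

Theorem 7 of \cite{BL} states that a dagger quasi-Stein space satisfies
Theorems A and B provided that its structure sheaf is acyclic in $\bBorn_k$.
Our examples do not contradict this. However, its proof refers back to the
part of \cite{B} which, in the arXiv version, contains the second step, and we
do not see how the added hypothesis justifies that step. We do not prove the
conditional statement in general, and we do not classify the closed subspaces
of mixed products which satisfy Theorem B.

Theorem \ref{thm:main} does prove the conditional statement for products of
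disks. We end by checking that our argument also covers the non-Stein examples
given in \cite{BL}, namely the half-open annuli (see also
\cite[Example 5.3]{B}).

\begin{exa}
Let $X=\{c\le|y|<R\}$ with $0<c<R$, exhausted by $U_n=\{c\le|y|\le s_n\}$ with
$c<s_0<s_1<\cdots$. The annuli which are closed at the outer end are obtained
by inverting $y$. We claim that $X$ satisfies Theorem A, and Theorem B in both
$\bLoc_k$ and $\bBorn_k$.

Let $\sF$ be coherent. On $U_0$ it is the cokernel of a matrix, whose entries
are overconvergent on $\{c'\le|y|\le s_0\}$ for some $0<c'<c$. Gluing the
cokernel on this larger annulus to $\sF$ along $U_0$, we extend $\sF$ to a
coherent sheaf on $\{c'\le|y|<R\}$. Let $e_n$ generate the sections of the
extension on $\{c'\le|y|\le s_{n+1}\}$. Let $T_n$ be the Banach algebra of the
Laurent series $\sum v_iy^i$ with
\[ \sum_{i<0}|v_i|\,(c')^i+\sum_{i\ge0}|v_i|\,s_n^i<\infty. \]
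We check the three facts used in the proof of Proposition \ref{prop:stein}.
Fact (i) holds because $c'<c$ and $s_{n+1}>s_n$. Fact (ii) holds because $D_n$
can be taken overconvergent on $\{c'\le|y|\le s_n\}$. For (iii), Laurent
polynomials are dense in $A_n$, and we take $q=\sum_{i\le d}v_iy^i$, keeping
all the negative powers. These $q$ stay bounded in $A_{n+1}$ when $v$ is
bounded in $A_n$. The remainder has only positive powers and is estimated as
before. The rest of the proof applies unchanged.
\end{exa}

\begin{thebibliography}{9}

\bibitem{B} F. Bambozzi, \emph{Theorems A and B for dagger quasi-Stein
spaces}, Q. J. Math. \textbf{70} (2019), 703--735; arXiv:1602.04388.

\bibitem{Bam} F. Bambozzi, \emph{On a generalization of affinoid varieties},
Ph.D. thesis, University of Padova; arXiv:1401.5702.

\bibitem{BL} F. Bambozzi and C. Lazda, \emph{Errata corrige to Theorems A and
B for dagger quasi-Stein spaces}, Q. J. Math. (2025), article haaf034;
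arXiv:2510.00005.

\bibitem{GR} H. Grauert and R. Remmert, \emph{Theory of Stein spaces},
Springer, 1979.

\bibitem{GK} E. Grosse-Kl\"onne, \emph{Rigid analytic spaces with
overconvergent structure sheaf}, J. Reine Angew. Math. \textbf{519} (2000),
73--95; arXiv:1408.3329.

\bibitem{KI} R. Kiehl, \emph{Theorem A und Theorem B in der
nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967),
256--273.

\bibitem{Vogt} D. Vogt, \emph{On the functors $\mathrm{Ext}^1(E,F)$ for
Fr\'echet spaces}, Studia Math. \textbf{85} (1987), 163--197.

\bibitem{Wen} J. Wengenroth, \emph{Derived functors in functional analysis},
Lecture Notes in Math. 1810, Springer, 2003.

\end{thebibliography}

\end{document}
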